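\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Global rigidity estimates for uniformly rotating vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simply connected vortex patch other than a disk can rotate uniformly only with angular velocity $0<\Omega<\frac12$. We prove sharp estimates at both ends of this interval, with no assumption of symmetry, monotonicity or closeness to a known solution. If the patch has area $\pi$ and $\Omega\ge\frac14$, then its boundary lies within $C(1-2\Omega)$ of the unit circle. If $\Omega$ is small and the patch is smooth and not a disk, then its diameter and maximal speed are comparable to those of the Kirchhoff ellipse with the same angular velocity, and it is at most a constant times as thick.
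\end{abstract}

\maketitle

\section{Introduction}

We consider the 2D incompressible Euler equations in the plane,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\frac1{2\pi}\log|\cdot|*\omega .
\end{equation}
Yudovich's theorem \cite{Yud} gives a unique global solution for bounded and integrable data. In particular, the characteristic function of a bounded set remains a characteristic function, and such a solution is called a vortex patch.

Very little is known about the behavior of patches as $t\to\infty$. Any description of it has to include the solutions that never relax, and the simplest of these rotate rigidly; see \cite{DE} for the conjectural picture. One would therefore like to know what an arbitrary rotating patch looks like. Almost all existing results concern patches that are close to an explicit solution or lie on a particular symmetric branch. The estimates in this paper apply to all simply connected rotating patches.

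\subsection{The V-states and main results}
Let $D\subset\mathbb C$ be a bounded simply connected Lipschitz domain, and let $\psi$ be the stream function of $\chi_D$. The patch rotates about the origin with angular velocity $\Omega$ exactly when there is a constant $c_D$ such that the relative stream function satisfies
\begin{equation}\label{vstate}
\Psi:=\psi-\frac\Omega2|z|^2-c_D=0\quad\text{on }\partial D .
\end{equation}
Dilations do not change $\Omega$, so we normalize $|D|=\pi$. Throughout the paper, a \emph{V-state} is a domain with all these properties.

The unit disk $\DD$, the Rankine vortex, is a V-state for every $\Omega$. Kirchhoff's ellipse with semi-axes $a$ and $1/a$ is a V-state with $\Omega=(a+1/a)^{-2}$. Following the computations of Deem and Zabusky \cite{DZ}, branches of $m$-fold symmetric V-states were shown to leave the disk at $\Omega=\frac{m-1}{2m}$ \cite{Bur,HMV}, and further branches leave the ellipses \cite{CCG,HM}. Hassainia, Masmoudi and Wheeler \cite{HMW} continued the $m$-fold branches globally. Wang, Zhang and Zhou \cite{WZZ} showed that the only possible singularities of a Lipschitz V-state are right-angle corners, and V-states with such corners were recently constructed by Huang, Tong and Zheng \cite{HTZ}. We refer to \cite{Gar,Hmi2} for surveys.

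On the side of rigidity, the disk is the only V-state for $\Omega=0$ (Fraenkel \cite{Fra}), for $\Omega=\frac12$ (Hmidi \cite{Hmi}), and for every $\Omega\notin(0,\frac12)$ (G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}). Inside the interval much less is known. Y.~Huang \cite{Hua} proved that a V-state which is close to $\DD$ in measure and has $\Omega$ close to $\frac14$ is a disk or an ellipse. He stated the analogous local results near other fixed angular velocities, excluding the value $\frac12$, where the bifurcation points accumulate. Park \cite{Park} proved that a non-circular V-state with small $\Omega$ reaches distance $c\,\Omega^{-1/2}$ from the origin, and that $\frac12-\Omega\le C/m$ for non-circular $m$-fold symmetric V-states with large $m$. He also estimated the oscillation of the boundary when, in addition, it is a polar graph that is monotone between the axes of symmetry.

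Our main result is the sharp quantitative form of the rigidity theorem at $\Omega=\frac12$. It shows that near this value, closeness to the Rankine vortex does not have to be assumed.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every V-state with $\frac14\le\Omega<\frac12$ satisfies
\[
\max_{z\in\partial D}\big||z|-1\big|\le C(1-2\Omega),\qquad \|u-u_{\DD}\|_{L^\infty(\mathbb C)}\le C(1-2\Omega),
\]
where $u_\DD$ is the velocity of the Rankine vortex.
\end{theorem}

\begin{remark}
The linear rate for the boundary is optimal; see Proposition~\ref{sharp}. The constant comes from compactness arguments and is not explicit.
\end{remark}

\begin{remark}\label{radial}
The topology of $D$ is essential, even if $\Psi$ is required to vanish on every boundary component. For $\Omega$ close to $\frac12$, the radial solutions of \eqref{vstate} include a disk surrounded by an annulus. The two are separated by a circular channel of width comparable to $1-2\Omega$, which stays at a fixed depth as $\Omega\to\frac12$.
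\end{remark}

Together with Park's bound on $\Omega$, Theorem~\ref{main} removes all geometric assumptions from the estimate for symmetric patches.

\begin{corollary}
For large $m$, the boundary of every smooth $m$-fold symmetric V-state lies within $C/m$ of the unit circle.
\end{corollary}

At the other end of the interval, we show that V-states are thin filaments with the proportions of Kirchhoff's ellipse. For that ellipse the diameter is comparable to $\Omega^{-1/2}$ and the maximal speed equals $\Omega^{1/2}$.

\begin{theorem}\label{slow}
There are absolute constants $c,C>0$ such that every V-state with $0<\Omega<\frac12$ lies in $B_{C\Omega^{-1/2}}$, and either $\diam D\le C$ or
\begin{equation}\label{thin}
\diam D\ge c\,\Omega^{-1/2},\qquad c\,\Omega^{1/2}\le\|u\|_{L^\infty}\le C\,\Omega^{1/2},\qquad |D\cap B_r(z)|\le C\,\Omega^{1/2}r
\end{equation}
for all $z$ and $r$. Every smooth V-state other than the disk satisfies \eqref{thin}.
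\end{theorem}

In particular, a smooth non-circular V-state contains no disk of radius larger than $C\Omega^{1/2}$. It cannot consist of a round core with thin arms when $\Omega$ is small. Neither theorem classifies the V-states in its regime.

We now describe the proof of Theorem~\ref{main}. Barrier arguments show that $D$ does not extend beyond radius $1+C(1-2\Omega)$. The difficulty is to exclude thin channels of irrotational fluid that run deep into the patch. Such channels are invisible in measure, and Remark~\ref{radial} shows that the equation alone allows them. If $D$ is simply connected, a channel must open to the exterior somewhere. We have no lower bound on the scale at which this happens.

We prove that at all intermediate scales the channel meets the outer interface at a right angle and splits the patch into two quadrants. This configuration is critical: the stream function is quadratic in each quadrant, so a blow-up argument gives no contradiction. The contradiction comes from a second-order effect. An identity for the second Fourier mode of $\Psi$ shows that, on average over scales, the two quadrants have a total opening of less than $\pi$. A monotonicity argument then prevents the opening from ever being reached.

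Several tools are borrowed from free boundary theory. Improvement of flatness by compactness is in the spirit of \cite{Caf,DS}, and the monotonicity argument is that of Alt, Caffarelli and Friedman \cite{ACF}. Following the second Fourier mode through the scales is an idea of Andersson, Shahgholian and Weiss \cite{ASW}. Describing stationary configurations by a holomorphic quadratic differential is classical; see for instance \cite{MR}.

\subsection{Organization of the paper}
Section 2 contains the coarse estimates. In Section 3 we linearize the problem near a flat interface and classify the limits. In Section 4 we exclude channels, prove Theorem~\ref{main} and show that it is sharp. Theorem~\ref{slow} is proved in Section 5. The appendix states the results that we quote.

\subsection{Notations}
\begin{itemize}
\item $z=x+iy$, and $g_z=\frac12(g_x-ig_y)$. The dot denotes the real inner product, and $a_+=\max(a,0)$.
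\item $B_r(z)$ is the open disk with center $z$ and radius $r$, and $B_r=B_r(0)$.
\item $D^c=\mathbb C\setminus D$. This set is connected and unbounded.
\item $r_*=\max_{\overline D}|z|$.
\item $C$ and $c$ are positive absolute constants that may change from line to line.
\end{itemize}

\section{Coarse estimates via the relative stream function}

From now on $0<\Omega<\frac12$. Since $\Delta\Psi=\chi_D-2\Omega$, the function $\Psi$ is locally $C^{1,\alpha}$ and is negative in $D$.

\begin{lemma}\label{radius}
Every V-state satisfies $\Omega\int_D|z|^2\le\frac\pi4$ and $r_*\le C\Omega^{-1/2}$.
\end{lemma}

\begin{proof}
Symmetrizing the kernel gives $\int_Dz\cdot\nabla\psi=|D|^2/4\pi=\frac\pi4$. Also $\int_Dz\cdot\nabla\Psi=-2\int_D\Psi>0$. This proves the first bound.

Suppose that $\partial D$ misses $B_{r_*/2}$. Then either $B_{r_*/2}\subset D$ and $r_*\le2$, or $D$ lies outside this disk and the first bound gives $\Omega r_*^2\le1$.

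Otherwise $\partial D$, being connected, meets every circle $|z|=\sigma$ with $r_*/2\le\sigma\le r_*$. Evaluating \eqref{vstate} at such a point gives
\[
\frac1{2\pi}\int_D\log\big|\sigma-|z'|\big|\,dA(z')\le\frac\Omega2\sigma^2+c_D\le\frac12\log(2r_*).
\]
The average of the left side over $\sigma\in[r_*/2,3r_*/4]$ is at least $\frac12\log r_*-C$. Comparing with the right inequality at $\sigma=r_*$, we get $\Omega r_*^2\le C$.
\end{proof}

Until the end of Section 4 we use the normalization
\[
\ep=\frac{1-2\Omega}{2\Omega},\qquad v=-\frac{\Psi}{2\Omega},
\]
and we assume that $\ep$ is small. Then
\begin{equation}\label{veq}
\Delta v=\chi_{D^c}-\ep\chi_D,\qquad v>0\ \text{in }D,\qquad v=0\ \text{on }\partial D,
\end{equation}
and $v=\frac14|z|^2-\frac{1+\ep}2\log|z|+O(1)$ at infinity. The system \eqref{veq} is invariant under rigid motions and under the scaling $v\mapsto r^{-2}v(r\,\cdot)$. A pair obtained from a V-state by these operations is called a \emph{rescaled V-state}.

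We set
\[
U=\{v>0\}\setminus D .
\]
This set is open, $\Delta v=1$ in it, and $v=0$ on its boundary. The maximum principle for $v-\frac14|\cdot-z|^2$ in $U\cap B_\sigma(z)$ gives the non-degeneracy estimate
\begin{equation}\label{nondeg}
\sup_{U\cap B_\sigma(z)}v\ge\frac{\sigma^2}4\qquad\text{for }z\in\overline U,\ \sigma>0 .
\end{equation}

The next lemma converts upper bounds for $v$ into lower bounds.

\begin{lemma}\label{liouville}
Let $v_n$ be rescaled V-states with $\ep_n\to0$. Assume that $v_n\le\frac12y_+^2+o(1)$ locally uniformly in the plane and that $v_n(0)$ is bounded below. Then $v_n(0)\to0$.
\end{lemma}

\begin{proof}
We have $|\Delta v_n|\le1$, so Harnack's inequality shows that $v_n$ is locally bounded. Let $V$ be a limit point in $C^1_{\rm loc}$. Then $V$ is subharmonic, $V\le\frac12y_+^2$, and $\Delta V=1$ on $\{V<0\}$.

By the strong maximum principle, either $V\equiv0$ or $V<0$ in the open lower half-plane. In the second case, $\frac12y^2-V$ is harmonic there and larger than $\frac12y^2$. This is impossible, because a positive harmonic function in a half-plane grows at most linearly along a normal line. Hence $V(0)=0$.
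\end{proof}

For $\rho>0$, define
\[
V_\rho(z)=\frac{|z|^2-\rho^2}4-\frac{\rho^2}2\log\frac{|z|}\rho\quad\text{for }|z|\ge\rho,\qquad V_\rho=0\quad\text{in }B_\rho .
\]
Then $\Delta V_\rho=\chi_{\{|z|>\rho\}}$ and $\frac14(|z|-\rho)_+^2\le V_\rho\le\frac12(|z|-\rho)_+^2$.

\begin{proposition}\label{outer}
If $\ep$ is small, then $r_*\le1+C\ep$,
\begin{equation}\label{closeV}
|v-V_1|\le C\ep\big(\ep+\big||z|-1\big|\big)\qquad\text{for }\tfrac12\le|z|\le2,
\end{equation}
and $\{|z|>1+C\ep\}\subset U\subset\{|z|>1-C\ep\}$.
\end{proposition}

\begin{proof}
The maximum principle gives
\begin{equation}\label{torsion}
v\le\frac\ep4(r_*^2-|z|^2)\le\frac{\ep r_*^2}2\log\frac{r_*}{|z|}\qquad\text{in }D .
\end{equation}
By Lemma~\ref{radius}, we have $1\le r_*\le C$ and
\[
\int_{D\triangle\DD}\big||z|^2-1\big|=\int_D|z|^2-\frac\pi2\le\frac{\pi\ep}2 .
\]
So $|D\triangle\DD|\to0$ as $\ep\to0$, and $\nabla(v-V_1)\to0$ uniformly by (A1). Together with \eqref{torsion}, this shows that $v\to V_1$ locally uniformly.

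\emph{Upper bound.} Let $\rho^2=1+\ep-\ep r_*^2$. The function
\[
v-V_\rho-\frac{\ep r_*^2}2\log\frac{r_*}{|z|}
\]
is nonpositive on $\overline D\setminus\{0\}$. On the rest of the punctured plane it is subharmonic and bounded above, because the logarithmic terms cancel at infinity. It is therefore nonpositive everywhere. With $\lambda(z)=\ep+(r_*-1)+||z|-1|$, we obtain
\begin{equation}\label{upper}
v\le V_1+C\ep\lambda\qquad\text{for }\tfrac14\le|z|\le3 .
\end{equation}

\emph{Lower bound.} Let $R=\sqrt{1+\ep}$. We claim that
\begin{equation}\label{lowerin}
v\ge-C\ep\lambda\qquad\text{for }\tfrac12\le|z|\le R .
\end{equation}
Otherwise there are V-states with $\ep_n\to0$ and points $z_n$ in this range such that $\ell_n^2:=-v_n(z_n)\gg\ep_n\lambda(z_n)$. Then $\ep_n\ll\ell_n\to0$. Rescale by $\ell_n$ about $z_n$, with the $y$-axis pointing radially outward. By \eqref{upper}, the rescaled functions are at most $\frac12y_+^2+o(1)$ locally uniformly. They equal $-1$ at the origin, which contradicts Lemma~\ref{liouville}.

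The function $v-V_R$ is bounded and superharmonic outside $B_R$. Hence \eqref{lowerin} gives
\begin{equation}\label{lowerout}
v\ge V_R-C\ep(\ep+r_*-1)\qquad\text{for }|z|\ge R .
\end{equation}
At an outermost point of $\partial D$, this yields $(r_*-R)_+^2\le C\ep(\ep+r_*-1)$. So $r_*\le1+C\ep$. Now \eqref{closeV} and the first inclusion follow from \eqref{upper}--\eqref{lowerout}.

Finally, let $z\in U$ with $\sigma:=1-|z|>0$. Since $v\to0$ uniformly on $\overline\DD$, \eqref{nondeg} shows that $\sigma$ is small. Then \eqref{nondeg} and \eqref{closeV} give $\sigma^2\le C\ep(\ep+\sigma)$, so $\sigma\le C\ep$.
\end{proof}

For $z\in\partial D$, we introduce the depth of $z$ and the scale-invariant size of $v$ inside the patch:
\[
d(z)=\dist(z,U),\qquad s(z,r)=r^{-2}\sup_{B_r(z)}(v\chi_D),\qquad S(z)=\sup_{r\ge d(z)}s(z,r).
\]
The last quantity is only used where $d(z)>0$, and it is continuous there. Proposition~\ref{outer} and \eqref{torsion} give
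\begin{equation}\label{apriori}
\big|d(z)-(1-|z|)\big|\le C\ep,\qquad s(z,r)\le C\Big(\frac\ep r+\frac{\ep^2}{r^2}\Big)\quad\text{for }r\ge d(z).
\end{equation}
Thus $S$ is small at boundary points of depth much larger than $\ep$. We will prove Theorem~\ref{main} by showing that $S$ is never small.

\section{Linearization near a flat interface}

A \emph{half-plane solution} is a function $h=\frac12(e\cdot z-b)_+^2$ with $|e|=1$ and $b\in\mathbb R$. We call $\{e\cdot z=b\}$ its line and $e$ its normal. Define
\[
\beta(z,r)=r^{-2}\inf_h\sup_{B_r(z)}|v-h| .
\]

We first locate the line. Take $z=0$, and suppose that $|v-h|\le\beta r^2$ in $B_r$, with $\beta$ small and $b\le\frac34r$. On the convex set $B_r\cap\{h>\beta r^2\}$ we have $v>0$, so this set lies either in $D$ or in $U$. It contains a disk of radius comparable to $r$. On that disk $\Delta h=1$, so $\Delta v=-\ep$ is incompatible with the closeness of $v$ and $h$. Hence
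\begin{equation}\label{cap}
B_r\cap\{h>\beta r^2\}\subset U .
\end{equation}
If $0\in\partial D$ and $d(0)\le r/2$, then the assumption on $b$ holds automatically, and
\begin{equation}\label{line}
|b-d(0)|\le3\sqrt\beta\,r .
\end{equation}
Indeed, apply \eqref{nondeg} with $\sigma=3\sqrt\beta r$ at the point of $\overline U$ nearest to $0$. This produces a point where $h>0$, so $b\le d(0)+3\sqrt\beta r$. In the other direction, \eqref{cap} and $v(0)=0$ give $d(0)\le b+\sqrt{2\beta}\,r$.

\begin{lemma}\label{compact}
Let $(v_n,D_n)$ be rescaled V-states with $|v_n-\frac12y_+^2|\le\beta_n$ in $B_2$, where $\beta_n\to0$ and $\ep_n/\beta_n\to0$. Along a subsequence, $w_n=(v_n-\frac12y_+^2)/\beta_n$ converges uniformly in $B_1$ to a continuous function $w$ with $|w|\le C|y|$. Moreover:
\begin{enumerate}
\item $w$ is harmonic in the upper half-disk;
\item $\beta_n^{-1}v_n\chi_{D_n}\to w\chi_{\{y<0\}}$ uniformly in $B_1$;
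\item in the lower half-disk, $w$ is nonnegative, subharmonic, harmonic where it is positive, and of class $H^1_{\rm loc}$. There $w_z^2$ is holomorphic, and $\beta_n^{-1}\chi_{D_n^c}\to\Delta w$ weakly as measures.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\tau=\sqrt{2\beta}$. By \eqref{cap}, $D\cap B_2\subset\{y\le\tau\}$.

\emph{Step 1: an upper barrier.} Fix $|x_0|\le\frac32$. On the square $\mathcal R=\{|x-x_0|<\frac14,\ |y|<\frac14\}$, consider
\[
k=16(x-x_0)^2-32(y-\tau)^2-20(y-\tau),\qquad \Delta k=-32 .
\]
For $y\le\tau$ we have $k\ge16(x-x_0)^2+4|y-\tau|$. So $k\ge0$ on $\mathcal R\cap\{y\le\tau\}$ and $k\ge1$ on $\partial\mathcal R\cap\{y\le\tau\}$. Since $v\le2\beta$ for $y\le\tau$, the maximum principle gives $v\le2\beta k$ in $D\cap\mathcal R$.

For $y>\tau$ we have $k\ge16(x-x_0)^2-28y$. It follows that
\[
\overline v=\tfrac12(y+60\beta)_+^2+2\beta k
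\]
satisfies $\overline v\ge v$ on $\partial\mathcal R$ and on $\overline D\cap\mathcal R$. Also $\Delta\overline v\le1=\Delta v$ in $\mathcal R\setminus\overline D$, so $v\le\overline v$ in $\mathcal R$. Taking $x=x_0$, we find
\begin{equation}\label{barrier}
v\le\tfrac12y_+^2+C\beta\big(|y|+\sqrt\beta\big)\qquad\text{in }B_{3/2}.
\end{equation}

\emph{Step 2: smallness outside the patch.} We claim that
\begin{equation}\label{small}
v=o(\beta)\quad\text{uniformly on }B_{5/4}\cap\big(\{y=0\}\cup(D^c\cap\{y<0\})\big).
\end{equation}
Take points $z_n=x_n+iy_n$ in this set, and rescale by $\sqrt\beta$ about $z_n$. If $y_n/\sqrt\beta$ is bounded, the claim follows from \eqref{barrier} and Lemma~\ref{liouville}.

If $y_n/\sqrt\beta\to-\infty$, any limit $V$ is bounded and subharmonic in the plane, hence constant. Suppose that this constant is not zero. Then the rescaled unit disk misses $\partial D$ and contains a point of $D^c$, so it lies in $D^c$. This gives $\Delta V=1$, which is absurd.

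\emph{Step 3: convergence.} The function $w_n$ is superharmonic for $y>0$. Thus \eqref{barrier} and \eqref{small} give $|w_n|\le C|y|+o(1)$ in $B_1$. Since $w_n$ is harmonic for $y>\tau$, a subsequence converges uniformly on the upper half-disk, and (1) holds.

The function $p_n=v\chi_D/\beta$ satisfies $0\le p_n\le2$ and $\Delta p_n\ge-\ep/\beta$ in $B_2$. It vanishes on the connected unbounded set $D^c$. Beurling's estimate (A3) therefore gives
\[
p_n\le C\dist(\cdot,D^c)^{1/2}+o(1)\qquad\text{in }B_1 .
\]
Together with the interior gradient estimate in $D$, this shows that a subsequence of $p_n$ converges uniformly to a continuous function. By \eqref{small}, $p_n-w_n\to0$ uniformly for $y\le0$. By \eqref{barrier}, $p_n\to0$ uniformly for $y\ge0$. This proves the convergence of $w_n$ and (2). A point at which $w>0$ and $y<0$ has a neighborhood that lies in $D_n$ for large $n$, so $w$ is harmonic there.

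\emph{Step 4: the quadratic differential.} In the lower half-disk,
\[
\Delta w_n=\beta^{-1}\chi_{D^c}-\ep\beta^{-1}\chi_D .
\]
So $w$ is subharmonic, $\beta^{-1}\chi_{D^c}\to\Delta w$, and $\Delta w_n$ is locally bounded in $L^1$. Testing $\Delta(w_n-w_{n'})$ against a cutoff times $w_n-w_{n'}$ shows that $w_n\to w$ in $H^1_{\rm loc}$.

Because $v=0$ on $\partial D$, the function $w_n\Delta w_n$ is locally Lipschitz, and
\[
\partial_{\bar z}\big((w_n)_z^2\big)=\tfrac12(w_n)_z\,\Delta w_n=\tfrac12\,\partial_z(w_n\Delta w_n).
\]
By \eqref{small}, $w_n\Delta w_n\to0$ in $L^1_{\rm loc}$. Hence $w_z^2$ is holomorphic.
\end{proof}

\begin{lemma}\label{improve}
There are $\theta\in(0,\frac1{12})$ and $\kappa>0$ with the following property. Let $z\in\partial D$, $d(z)\le\theta r$ and $\beta\le\kappa$. If $\beta(z,r)\le\beta$, $s(z,r)\le\kappa\beta$ and $\ep\le\kappa\beta$, then $\beta(z,\theta r)\le\beta$.
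\end{lemma}

\begin{proof}
Suppose that for a fixed $\theta$ the statement fails along a sequence $\kappa_n\to0$. Scale so that $r=4$. By \eqref{line}, we may choose coordinates in which the approximating solution is $\frac12y_+^2$ and $|z|\le4\theta+o(1)$.

Apply Lemma~\ref{compact} with $16\beta$ in place of $\beta$. By (2), the limit $w$ vanishes for $y\le0$. By (1) and odd reflection,
\[
|w-(c_1+c_2x)y_+|\le C|x+iy|^3\qquad\text{in }B_1 .
\]
Up to an error $O(\beta^2)$, the function $\frac12y_+^2+16\beta(c_1+c_2x)y_+$ is a half-plane solution. Since $B_{4\theta}(z)\subset B_{12\theta}$, we get $\beta(z,\theta r)\le(C\theta+o(1))\beta$. This is a contradiction if $\theta$ was chosen with $C\theta\le\frac12$.
\end{proof}

\begin{corollary}\label{flat}
Let $\delta$ be small and $\ep\le\delta^3$. If $z\in\partial D$, $0<d(z)\le\sqrt\ep$ and $S(z)\le\delta$, then
\[
\beta(z,r)\le C\delta\qquad\text{for }d(z)\le r\le\sqrt\ep .
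\]
\end{corollary}

\begin{proof}
By \eqref{closeV} and \eqref{apriori}, $\beta(z,\sqrt\ep)\le C\sqrt\ep\le\delta/\kappa$. Iterate Lemma~\ref{improve} with $\beta=\delta/\kappa$. Passing to intermediate radii costs a factor of at most $\theta^{-2}$.
\end{proof}

We now classify the limits that grow at most quadratically.

\begin{lemma}\label{classify}
Let $w$ be continuous on $\{y\le0\}$, with $0\le w\le C|y|(1+|z|)$. Assume that $w$ has the properties listed in Lemma~\ref{compact}(3) throughout $\{y<0\}$. Then $w=a|y|$ or $w=a|x-x_0||y|$, for some $a\ge0$ and $x_0\in\mathbb R$.
\end{lemma}

\begin{proof}
Let $Q=w_z^2$. The mean value property of $Q$ and Caccioppoli's inequality give
\begin{equation}\label{cacc}
|Q(z)|\le C|y|^{-2}\sup_{B_{|y|/2}(z)}w^2\le C(1+|z|)^2 .
\end{equation}
So $w$ is locally Lipschitz up to the real axis, and $Q$ has a nontangential limit $Q_0$ at almost every point of the axis.

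Suppose that $Q_0\notin(-\infty,0]$ at such a point. Write $Q_0=q^2$, so that $\operatorname{Re}q\ne0$. Any linear blow-up of $w$ at that point has zero derivative in the direction $i\bar q$, which is not horizontal. It also vanishes on the axis, so it vanishes identically. The first inequality in \eqref{cacc} then gives $Q_0=0$, a contradiction.

Hence the boundary values of $Q$ are real and nonpositive. By reflection and \eqref{cacc}, $Q$ is a polynomial of degree at most two, of the form
\[
Q=-\tfrac14\big(a_1^2(z-x_0)^2+a_0^2\big),\qquad a_0,a_1\ge0 .
\]
If $Q\equiv0$, then $w\equiv0$. Otherwise, near any point of the axis at which $Q\ne0$, let $H$ be the harmonic function with $H_z^2=Q$ that vanishes on the axis and is positive below it. Since $\nabla w=\pm\nabla H$ almost everywhere, locally $w=\phi(H)$ with $|\phi'|=1$. The function $\phi$ is convex and nonnegative, and $\phi(0)=0$. So $w=H$ near that point.

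As $w$ is harmonic where it is positive, the identity $w=H$ persists along any path on which the continuation of $H$ stays positive. If $a_1=0$, this gives $w=a_0|y|$. If $a_0=0$, it gives $w=a_1|x-x_0||y|$.

If $a_0a_1>0$, then $H$ increases along the segment from $x_0$ to $x_0-ia_0/a_1$. So $w$ is positive, and hence harmonic, near the endpoint. Then $Q=w_z^2$ vanishes to even order there. But the endpoint is a simple zero of $Q$, so this case does not occur.
\end{proof}

\section{Exclusion of channels and the proof of Theorem \ref{main}}

The following proposition is the main step.

\begin{proposition}\label{key}
If $\delta>0$ is small enough and $\ep\le\delta^3$, then there is no point $z\in\partial D$ with $d(z)>0$ and $S(z)=\delta$.
\end{proposition}

\begin{proof}
Suppose that such points exist for a sequence of V-states with $\delta_n\to0$. We move the point to the origin, drop the index $n$, and write $d=d(0)$ and $s(r)=s(0,r)$.

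Choose $r_0\ge d$ with $s(r_0)=\delta$. Let $r_1<r_2$ be the first radii beyond $r_0$ at which $s$ equals $\delta/10$ and $\delta/100$, respectively. By \eqref{apriori},
\[
d\le r_0<r_2\le C\ep/\delta\le C\ep^{2/3}\ll\sqrt\ep .
\]
We will show that $s$ cannot decrease in this way.

\medskip
\emph{Step 1: the patch forms two quadrants.} Take any sequence of radii $r\in[r_0,r_2]$, and set
\[
p_r(z)=\frac{(v\chi_D)(rz)}{\delta r^2}.
\]
For each fixed $K\ge4$, Corollary~\ref{flat} provides a half-plane solution within $C\delta K^2r^2$ of $v$ on $B_{Kr}$. By \eqref{line}, its line is at distance $d+o(r)$ from the origin. The normals obtained for different $K$ differ by $o(1)$, and we rotate so that they tend to $i$.

Apply Lemma~\ref{compact} for each $K$ and take a diagonal subsequence. Then $p_r\to w$ locally uniformly in the plane. The limit vanishes for $y\ge b:=\lim d/r\in[0,1]$, and $w(x,y+b)$ satisfies the hypotheses of Lemma~\ref{classify}. Moreover,
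\[
w(0)=0,\qquad \sup_{B_1}w\ge\tfrac1{100},\qquad \sup_{B_\rho}w\le\rho^2\quad\text{for }\rho>b .
\]
If $b>0$, the first condition excludes the linear profile and forces $x_0=0$. If $b=0$, the last condition does the same. Therefore
\[
w=a|x|(b-y)_+,\qquad a>0 .
\]

For $\rho\ge1$ we have $\frac12a\rho^2\le\sup_{B_\rho}w\le\frac{3\sqrt3}4a\rho^2$. Taking $r=r_0$, we conclude that
\[
\liminf\frac{s(\rho r_0)}\delta\ge\frac2{3\sqrt3}>\frac13,
\]
locally uniformly in $\rho\ge1$. So there are radii $r_0'$ with $r_0'/r_0\to\infty$ such that $s\ge\delta/3$ on $[r_0,r_0']$. In particular $r_0'<r_1$.

For $r\in[r_0',r_2]$ we have $b=0$. Since the sequence of radii was arbitrary, the following holds uniformly for $r\in[r_0',r_2]$. After a rotation depending on $r$,
\begin{equation}\label{quadrants}
p_r=\frac{2s(r)}\delta\,|x|(-y)_++o(1)\quad\text{locally uniformly},\qquad \frac1{100}\le\frac{s(r)}\delta\le1 .
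\end{equation}
Consequently $s(\rho r)/s(r)\to1$ for each fixed $\rho$. It follows that $r_1/r_0'\to\infty$ and $r_2/r_1\to\infty$.

The Laplacian of $|x||y|$ in the lower half-plane is a positive measure on the vertical axis. So Lemma~\ref{compact}(3) gives, in the same coordinates,
\begin{equation}\label{channel}
\big|D^c\cap B_{r/4}(-\tfrac32ir)\big|\ge c\,\delta r^2 .
\end{equation}

\medskip
\emph{Step 2: the opening of the patch.} We return to fixed coordinates and write $z=re^{i\phi}$. Let $t=\log r$, and let a prime denote $d/dt$. Define
\[
\Theta=\int_0^{2\pi}\chi_{D^c}\,d\phi-\pi,\qquad \mathcal M=r^{-2}\int_0^{2\pi}(rv_r+2v)\,e^{-2i\phi}\,d\phi .
\]
Thus $D$ occupies the angle $\pi-\Theta$ on the circle of radius $r$. The polar form of the Laplacian gives
\begin{equation}\label{mode}
\mathcal M'=\int_0^{2\pi}\Delta v\;e^{-2i\phi}\,d\phi=(1+\ep)\int_0^{2\pi}\chi_{D^c}\,e^{-2i\phi}\,d\phi .
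\end{equation}
For the function $\frac12(e\cdot z)_+^2$, the value of $\mathcal M$ is $\frac\pi2\bar e^{\,2}$.

Let $r\in[r_0',r_2]$ and $\gamma=\sqrt\delta+d/r$, so that $\gamma=o(1)$. Let $e$ be the normal of the half-plane solution given by Corollary~\ref{flat} on $B_{2r}$. By \eqref{line} and the interpolation inequality (A2),
\[
|\mathcal M-\tfrac\pi2\bar e^{\,2}|\le C\gamma .
\]
We can therefore write $\mathcal M=|\mathcal M|e^{-2i\alpha}$, where $e^{i\alpha}$ depends continuously on $r$ and $|e^{i\alpha}-e|\le C\gamma$. In particular $|\mathcal M|=\frac\pi2+o(1)$.

Let $\mathcal H=\{\phi:\cos(\phi-\alpha)>0\}$. From \eqref{mode} and $2\int_{\mathcal H}\cos^2(\phi-\alpha)\,d\phi=\pi$, we obtain the identity
\begin{equation}\label{identity}
\Theta+\frac{|\mathcal M|'}{1+\ep}=2\int_0^{2\pi}(\chi_{D^c}-\chi_{\mathcal H})\cos^2(\phi-\alpha)\,d\phi .
\end{equation}
The integrand is negative only at points of $D$ whose angle lies in $\mathcal H$. By \eqref{cap} and \eqref{line}, such points satisfy $\cos(\phi-\alpha)\le C\gamma$. So the negative part contributes at most
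\[
C\gamma^3\le C\delta^{3/2}+C(d/r)^3 .
\]
By \eqref{channel}, the integral of the positive part over any $t$-interval of length $\log2$ is at least $c\delta$.

Since $\delta^{3/2}=o(\delta)$ and $d/r_0'\to0$, integrating \eqref{identity} gives
\begin{equation}\label{opening}
\int_{t_0}^{t_1}\Theta\,dt\ge c\,\delta\,(t_1-t_0)-o(1)
\end{equation}
whenever $\log r_0'\le t_0$, $t_1\le\log r_2$ and $t_1-t_0\ge1$.

\medskip
\emph{Step 3: the quadrants are separated.} By \eqref{quadrants}, the two curves
\[
\zeta_\pm(r)=re^{i(\alpha(r)\pm3\pi/4)},\qquad r_0'\le r\le r_2,
\]
lie in $D$. Consider the annuli
\[
\mathcal A_1=\{r_0'<|z|<r_1\},\qquad \mathcal A_2=\{8r_1<|z|<r_2\}.
\]
We claim that for $j=1$ or $j=2$, the curves $\zeta_+$ and $\zeta_-$ lie in different components of $D\cap\mathcal A_j$.

Suppose not. Join the two curves by a path in $D\cap\mathcal A_1$ and by a path in $D\cap\mathcal A_2$. Together with pieces of $\zeta_\pm$, these paths form a closed curve in $D$. This curve crosses each circle $|z|=\sigma$, $2r_1\le\sigma\le6r_1$, exactly at the two points $\zeta_\pm(\sigma)$.

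By \eqref{channel} with $r=2r_1$, we can choose $\sigma$ so that the short arc between $\zeta_+(\sigma)$ and $\zeta_-(\sigma)$ contains a point of $D^c$. The long arc contains the point $\sigma e^{i\alpha(\sigma)}\in U$. The winding numbers of the closed curve about these two points differ by one. But both must vanish, because $D$ is simply connected. This proves the claim.

We denote the annulus so obtained by $\mathcal A=\{\sigma_0<|z|<\sigma_1\}$. In either case,
\begin{equation}\label{drop}
\sigma_1/\sigma_0\to\infty,\qquad s(\sigma_1)\le\big(\tfrac3{10}+o(1)\big)s(\sigma_0).
\end{equation}

\medskip
\emph{Step 4: monotonicity.} Let $v_\pm$ equal $v$ on the component of $D\cap\mathcal A$ that contains $\zeta_\pm$, and zero elsewhere in $\mathcal A$. Let $\vartheta_\pm(t)$ be the angle occupied by this component on the circle of radius $e^t$. By Step 3,
\[
\vartheta_++\vartheta_-\le\pi-\Theta .
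\]
Put $N_\pm=\int_0^{2\pi}v_\pm^2\,d\phi$ and $J_\pm=\frac12N_\pm'$. The functions $v_\pm$ are Lipschitz, and $\Delta(\frac12v_\pm^2)=|\nabla v_\pm|^2-\ep v_\pm$. So $J_\pm$ is Lipschitz. The inequalities of Wirtinger and Cauchy--Schwarz give
\begin{equation}\label{acf}
J_\pm'=\int_0^{2\pi}\Big((\partial_tv_\pm)^2+(\partial_\phi v_\pm)^2-\ep r^2v_\pm\Big)d\phi\ge\frac{2\pi}{\vartheta_\pm}|J_\pm|-C\ep\delta r^4 .
\end{equation}

Let $2\sigma_0\le r\le\sigma_1/2$. On $\{\frac23r<|z|<\frac32r\}$, the functions $v_\pm$ are approximated by the two quadrants of the profile \eqref{quadrants}. This determines $N_\pm$ up to an error $o(\delta^2r^4)$. By \eqref{acf} we have $N_\pm''\ge-o(\delta^2r^4)$, so the asymptotics may be differentiated. We obtain
\begin{equation}\label{Jsize}
J_\pm=\Big(\frac\pi2+o(1)\Big)s(r)^2r^4 .
\end{equation}
Divide \eqref{acf} by $J_\pm$ and add the two inequalities. Since $\ep/\delta\le\delta^2$,
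\[
\big(\log(J_+J_-)\big)'\ge\frac{8\pi}{\pi-\Theta}-C\delta^2\ge8+\frac8\pi\Theta-C\delta^2 .
\]
Integrate from $r=2\sigma_0$ to $r=\sigma_1/2$. By \eqref{opening}, the term containing $\Theta$ absorbs the term $C\delta^2$, up to an error $o(1)$. So the final value of $r^{-8}J_+J_-$ is at least $1-o(1)$ times its initial value. By \eqref{Jsize}, this means that
\[
s(\sigma_1)\ge(1-o(1))\,s(\sigma_0),
\]
which contradicts \eqref{drop}.
\end{proof}

The velocity estimate in Theorem~\ref{main} will follow from the next lemma. Let $\Psi_\DD$ be the relative stream function of $\DD$ with the same angular velocity as $D$.

\begin{lemma}\label{velocity}
Let $\Omega\ge\frac14$ and $\eta:=\max_{\partial D}||z|-1|<\frac14$. Then
\[
\|\Psi-\Psi_\DD\|_{L^\infty}\le C\eta(\ep+\eta),\qquad \|\nabla\Psi-\nabla\Psi_\DD\|_{L^\infty}\le C\sqrt{\eta(\ep+\eta)} .
\]
\end{lemma}

\begin{proof}
Since $|D|=\pi$, we have $B_{1-\eta}\subset D$. Inside and outside $\DD$, the function $\Psi_\DD$ is given by
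\[
\Psi_{\rm in}=\tfrac{1-2\Omega}4(|z|^2-1),\qquad \Psi_{\rm out}=\tfrac12\log|z|-\tfrac\Omega2(|z|^2-1).
\]
Both expressions are $O(\eta(\ep+\eta))$ for $||z|-1|\le\eta$. The function $\Psi-\Psi_{\rm in}$ is harmonic in $D$, and $\Psi-\Psi_{\rm out}$ is bounded and harmonic outside $\overline D$. The maximum principle gives the first bound, and (A2) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{radius} and (A1), we may assume that $\ep$ is as small as we like.

Suppose that $z\in\partial D$, $d=d(z)>0$ and $S(z)\le\delta$. The disk $B_d(z)$ misses $U$, so $v\le\delta d^2$ on it. Since $v(z)=0$, Green's formula gives
\[
\frac1{2\pi}\int_{B_d(z)}\log\frac d{|z'-z|}\,\Delta v(z')\,dA(z')\le\delta d^2 .
\]
Hence $|B_{d/2}(z)\setminus D|\le C(\delta+\ep)d^2$. We fix $\delta$ so small that, for $\ep\le\delta^3$, Proposition~\ref{key} applies and this estimate reads
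\begin{equation}\label{density}
|B_{d/2}(z)\setminus D|\le\frac{d^2}{10}.
\end{equation}

Consider the open subset of $\partial D$ given by
\[
\mathcal F=\{z\in\partial D:\ d(z)>0,\ S(z)<\delta\}.
\]
By (A4), $\partial D$ is piecewise $C^1$ with right-angle corners. So $|B_r(z)\setminus D|\ge r^2/2$ for all $z\in\partial D$ and all $r$ below a threshold that depends on $D$. In view of \eqref{density}, $d$ has a positive lower bound on $\mathcal F$. Proposition~\ref{key} now shows that $\mathcal F$ is also closed. As $\partial D$ is connected, $\mathcal F$ is either empty or all of $\partial D$.

Suppose that $\mathcal F=\partial D$. Let $z$ minimize $d$ on $\partial D$, and let $z'$ be a point of $\overline U$ nearest to $z$. The disk $B_d(z')$ misses $\partial D$ and meets $U$, so it lies in $D^c$. Its intersection with $B_{d/2}(z)$ contains a disk of radius $d/4$. This contradicts \eqref{density}.

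Thus $\mathcal F$ is empty, and every $z\in\partial D$ satisfies $d(z)=0$ or $S(z)\ge\delta$. By \eqref{apriori}, we get $d(z)\le C\ep$, and hence $||z|-1|\le C\ep$. The velocity estimate follows from Lemma~\ref{velocity}.
\end{proof}

We finish this section by showing that the rate cannot be improved.

\begin{proposition}\label{sharp}
For every large $m$ there is a smooth $m$-fold symmetric V-state with $0<1-2\Omega\le C/m$ and $\max_{\partial D}||z|-1|\ge c(1-2\Omega)$.
\end{proposition}

\begin{proof}
Consider the global curve in (A6), normalized to have area $\pi$. By (A5), $\ep\le C/m$ along it. Suppose that $\eta\le c_0\ep$ along the whole curve, where $c_0$ is small. Lemma~\ref{velocity} then gives
\[
\ep/4\le\Psi_r\le\ep\qquad\text{on }\partial D .
\]
Since $\min_{\partial D}\Psi_r\to0$, it follows that $\ep\to0$ along the curve.

Write the boundary as $z(\phi)=\varrho(\phi)e^{i\phi}$, with $\varrho'<0$ on $(0,\pi/m)$. The bounded function $\Psi_\phi=\psi_\phi$ vanishes on the sides of the sector $0<\phi<\pi/m$, and it equals $|\varrho'|\Psi_r$ on the boundary of the patch. If $G$ is the Green function of the sector, then $\Delta\Psi_\phi=\partial_\phi\chi_D$ gives
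\[
|\varrho'(\phi)|\,\Psi_r(z(\phi))=\int_0^{\pi/m}G\big(z(\phi),z(\phi')\big)\,|\varrho'(\phi')|\,\varrho(\phi')\,d\phi' .
\]
Since $m\eta\le C$, we have
\[
G(z,z')=\frac1{4\pi}\log\Big(1+\frac{4\operatorname{Im}z^m\operatorname{Im}z'^m}{|z^m-z'^m|^2}\Big)\ge c\sin m\phi\,\sin m\phi'\qquad\text{for }z,z'\in\partial D .
\]
Multiplying the previous identity by $\sin m\phi$ and integrating, we find $\max_{\partial D}\Psi_r\ge c/m$. So $\ep\ge c/m$ along the curve, which is a contradiction.
\end{proof}

\section{Slowly rotating patches and the proof of Theorem \ref{slow}}

The bound on $r_*$ is contained in Lemma~\ref{radius}. The remaining estimates rest on a quadratic identity for the velocity. Let
\[
\mathcal Cg(z)=\frac1\pi\int\frac{g(z')}{z-z'}\,dA(z'),\qquad \mathcal B=\partial_z\mathcal C
\]
be the Cauchy and Beurling transforms. Put $f=4\psi_z=\mathcal C\chi_D$, so that $|f|=2|u|$.

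\begin{lemma}\label{quadratic}
Every V-state satisfies $|f|^2\le16\,|\mathcal B(\Psi\chi_D)|+C\Omega$ almost everywhere.
\end{lemma}

\begin{proof}
Since $\Psi=0$ on $\partial D$,
\[
\partial_{\bar z}(f^2)=2f\chi_D=8\,\partial_z(\Psi\chi_D)+4\Omega\,\bar z\chi_D .
\]
As $f$ vanishes at infinity, we deduce that
\[
f^2=8\,\mathcal B(\Psi\chi_D)+4\Omega\,\mathcal C(\bar z\chi_D).
\]
Writing $\bar z'=\bar z-(\bar z-\bar z')$ gives $|\mathcal C(\bar z\chi_D)|\le|z||f|+1$. Since $|f|\le2/|z|$ for $|z|\ge2r_*$, this is at most $2r_*|f|+3$. Finally, $8\Omega r_*|f|\le\frac12|f|^2+C\Omega$ by Lemma~\ref{radius}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Let $M=\|u\|_{L^\infty}$, so that $M\le C$ by (A1). We claim that there is a constant $C_0$ such that
\begin{equation}\label{dichotomy}
M\le C_0\sqrt\Omega\qquad\text{or}\qquad\diam D\le C_0M .
\end{equation}

Suppose not, and take a sequence with $M/\sqrt\Omega\to\infty$ and $\diam D/M\to\infty$. Then $\Omega\to0$. Replace $\Psi$ by $M^{-2}\Psi(M\,\cdot)$, and rescale $D$, $\psi$ and $f$ accordingly. Now $\|\nabla\psi\|_{L^\infty}=1$, and Lemma~\ref{quadratic} reads
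\begin{equation}\label{scaled}
|f|^2\le16\,|\mathcal B(\Psi\chi_D)|+o(1).
\end{equation}
By Lemma~\ref{radius}, $\nabla\Psi-\nabla\psi\to0$ uniformly within any fixed distance of $D$. The divergence theorem gives $|D\cap B_r(z)|\le2\pi r$. So $D$ contains no disk of radius larger than $2$, and $|\Psi|\le C$ in $D$.

\emph{Step 1: decay of the averaged velocity.} Let $\nu_n(r)\le2$ be the supremum, over all disks of radius $r$, of the average of $|f|$. Testing $\Delta\psi=\chi_D$ with a cutoff gives
\[
|D\cap B_r(z)|\le Cr\,\nu_n(2r).
\]
To estimate $\mathcal B(\Psi\chi_D)$ on $B_r(z)$, we use the $L^{4/3}$ bound for $\mathcal B$ on the part of $D$ in $B_{2r}(z)$, and the size of the kernel on the rest. The average of $|\mathcal B(\Psi\chi_D)|$ over $B_r(z)$ is then at most
\[
C\Big(\frac{|D\cap B_{2r}(z)|}{r^2}\Big)^{3/4}+C\sum_{j\ge1}\frac{|D\cap B_{2^{j+1}r}(z)|}{(2^jr)^2}.
\]
Let $\nu=\limsup_n\nu_n$. By \eqref{scaled} and the Cauchy--Schwarz inequality,
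\[
\nu(r)^2\le C\sum_{j\ge0}\Big(\frac{\nu(2^{j+2}r)}{2^jr}\Big)^{3/4}\qquad\text{for }r\ge1 .
\]
Inserting $\nu\le2$ gives $\nu(r)\le Cr^{-3/8}$. Inserting this bound in turn gives
\begin{equation}\label{decay}
\nu(r)\le Cr^{-33/64}.
\end{equation}

\emph{Step 2: the contradiction.} Since $f$ is holomorphic outside $\overline D$ and vanishes at infinity, $|f|$ attains its maximum at a point $z_n\in\overline D$. Along a subsequence, $\Psi(z_n+\cdot)$ converges in $C^1_{\rm loc}$ to a subharmonic function $\Psi_\infty$ with $|\nabla\Psi_\infty(0)|=1$. Being non-constant, $\Psi_\infty$ is positive somewhere.

The sets $\overline D$ are connected, their diameters tend to infinity, and $\Psi\le0$ on them. So $\min_{|z|=r}\Psi_\infty\le0$ for every $r$. By (A3), there is $c_1>0$ such that
\[
\max_{B_r}\Psi_\infty\ge c_1r^{1/2}\qquad\text{for large }r .
\]
On the other hand, \eqref{decay} and Poincar\'e's inequality on dyadic disks show that the average of $|\Psi_\infty|$ over $B_r$ is $O(r^{31/64})$. By subharmonicity, $\max_{B_r}\Psi_\infty=O(r^{31/64})$. Since $\frac{31}{64}<\frac12$, this is a contradiction, and \eqref{dichotomy} is proved.

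\emph{Step 3: conclusion.} The second alternative in \eqref{dichotomy} gives $\diam D\le C$. In the first alternative,
\[
|D\cap B_r(z)|\le2\pi Mr\le C\sqrt\Omega\,r .
\]
Taking $z\in D$ and $r=\diam D$ gives $M\diam D\ge\frac12$. Together with Lemma~\ref{radius}, this proves \eqref{thin}.

It remains to treat smooth non-circular V-states. If $\Omega$ is bounded away from zero, the first alternative in \eqref{dichotomy} holds with a larger constant. For small $\Omega$, note that $\int_D\nabla\psi=\int_D\nabla\Psi=0$. So $D$ has its center of mass at the origin, and $r_*\le\diam D$. Park's lower bound (A5) then excludes the second alternative.
\end{proof}

\section{Appendix}

We use the following results.

\medskip
\noindent\textbf{(A1) Steiner-type estimate.} For every measurable $E\subset\mathbb C$ and every $z$,
\[
\int_E|z-z'|^{-1}\,dA(z')\le2\sqrt{\pi|E|}.
\]

\medskip
\noindent\textbf{(A2) Interpolation.} If $|g|\le\tau$ and $|\Delta g|\le2$ in $B_{\sqrt\tau}(z)$, then $|\nabla g(z)|\le C\sqrt\tau$. This is the interior gradient estimate for Poisson's equation.

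\medskip
\noindent\textbf{(A3) Beurling's estimate} \cite[Chapter III]{GM}. Let $g\le1$ be continuous and subharmonic in $B_R$, and suppose that $\min_{|z|=\sigma}g\le0$ for all $\sigma\in(r,R)$. Then $g\le C\sqrt{r/R}$ in $B_r$.

\medskip
\noindent\textbf{(A4) Boundary regularity} \cite[Theorem 1.1]{WZZ}. The boundary of a Lipschitz V-state with $0<\Omega<\frac12$ is smooth outside a finite set. Near each point of this set it consists of two $C^1$ arcs that meet at a right angle. We use this only in the proof of Theorem~\ref{main}, and it is not needed if $\partial D$ is $C^1$.

\medskip
\noindent\textbf{(A5) Park's estimates} \cite{Park}. Let $D$ be a smooth V-state other than the disk. If $\Omega>0$ is small enough, then $r_*\ge c\,\Omega^{-1/2}$. If $D$ is $m$-fold symmetric and $m$ is large enough, then $\frac12-\Omega\le C/m$.

\medskip
\noindent\textbf{(A6) Global branches} \cite[Theorem 1.1]{HMW}. For each $m\ge2$ there is a continuous curve of analytic $m$-fold symmetric rotating patches that starts at the disk. Apart from the disk, their boundaries are polar graphs $r=\varrho(\phi)$, where $\varrho$ is even and $\varrho'<0$ on $(0,\pi/m)$. Along the curve, $\min_{\partial D}\Psi_r\to0$.

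\end{document}
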